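\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Monotone solutions of a nonlocal system]{On monotone solutions of a
nonlocal phase separation system in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the De Giorgi type problem for the system
\[(-\Delta)^su=-uv^2,\quad (-\Delta)^sv=-vu^2,\quad u,v>0\ \mbox{ in }\R^n.\]
For every $s<1$ close enough to $1$ and every $n\geq4$, we prove that there is
a monotone solution which is not one dimensional. The proof combines the
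sliding method with a blow up analysis of the system and of its linearization,
in which $s\to1$ and the competition parameter tends to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we show that monotone solutions of the nonlocal system
\begin{equation}\label{main}
(-\Delta)^su=-uv^2,\quad (-\Delta)^sv=-vu^2,\quad u,v>0\ \mbox{ in }\R^n
\end{equation}
need not be one dimensional when $n\geq 4$ and $s$ is close to $1$. A solution
is \emph{monotone} if $\partial_nu>0>\partial_nv$. It is \emph{one dimensional}
if it is a function of $e\cdot x$ for some unit vector $e$.

For $s=1$ the system reads
\begin{equation}\label{local}
\Delta u=uv^2,\qquad \Delta v=vu^2\quad\mbox{in }\R^n.
\end{equation}
It describes the interface between two strongly repelling Bose--Einstein
condensates. Berestycki, Lin, Wei and Zhao \cite{BLWZ} raised the analogue of
De Giorgi's problem for it; see also \cite[Open problem 1]{BTWW}. The following
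facts are known, and we shall use the first three.

\medskip
\noindent(1) A nonnegative solution with $u+v\leq C(1+|x|)^\alpha$,
$\alpha<1$, is constant (Noris--Tavares--Terracini--Verzini
\cite[Proposition 2.6]{NTTV}).

\noindent(2) For $n=1$ a positive solution satisfies $u'>0>v'$ after a
reflection, and is then unique up to translation and scaling
\cite{BLWZ,BTWW}.

\noindent(3) A positive solution with $u+v\leq C(1+|x|)^{3/2}$ grows linearly
and is one dimensional (Wang \cite{W1,W2}; for this form see Soave--Terracini
\cite[Corollary 1.2 and Theorem 1.3]{ST}).

\noindent(4) For $n=2$, monotone solutions of polynomial growth are one
dimensional (Farina \cite{F}).
\medskip

The system \eqref{main} arises as a blow up limit in the work of Terracini,
Verzini and Zilio \cite{TVZ1,TVZ2} on competition with fractional diffusion.
Wang and Wei \cite{WW} proved that its solutions grow at most polynomially, and
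that the one dimensional profile is unique when $s>1/4$. Terracini and Vita
\cite{TV} found the optimal growth exponent $2s$ and constructed solutions
with prescribed symmetry groups. The De Giorgi type problem for \eqref{main} is
the following.

\medskip
\noindent\emph{In which dimensions is every monotone solution one dimensional?
In particular, does this hold for $n\leq8$, as in De Giorgi's conjecture?}
\medskip

The symmetry theorems of Dipierro--Pinamonti \cite{DP} and Fazly--Sire
\cite{FS} for fractional systems concern bounded solutions in low dimensions,
whereas solutions of \eqref{main} are unbounded. We know of no published answer
for any $n\geq4$.

We write $x=(x',x_4)\in\R^4$ and $\rho=(x_1^2+x_2^2)^{1/2}$. The line
$\{x'=0\}$ is called \emph{the axis}. A pair $(u,v)$ is called
\emph{symmetric} if it depends only on $(\rho,|x_3|,x_4)$, and both $u$ and
$-v$ are nondecreasing in $\rho$ and $x_4$ and nonincreasing in $|x_3|$.

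\begin{thm}\label{thm main}
There exists $s_0<1$ such that, for every $s\in(s_0,1)$, the system
\eqref{main} has a smooth solution in $\R^4$ which satisfies
\[\partial_4u>0>\partial_4v\quad\mbox{in }\R^4\]
and is not one dimensional. This solution is symmetric, it minimizes the energy
under compactly supported perturbations, and $u+v\leq C(1+|x|)^d$ for some
$d<2s$.
\end{thm}

Adding variables gives a counterexample in every dimension $n\geq4$. The number
$s_0$ comes from a compactness argument and is not explicit. We do not treat
$n\leq3$ or $s\leq s_0$.

The picture for the Allen--Cahn equation is quite different. There, monotone
solutions with limits $\pm1$ are one dimensional for $n\leq8$, both for $s=1$
and for $s\in(1/2,1)$ (Savin \cite{S1,S2}). For $s=1$ the preprint \cite{O}
removes the condition on the limits, and counterexamples exist for $n\geq9$
\cite{dPKW}. The recent counterexample in dimension five of Lu, Wang, Wei and
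Wu \cite{LWWW} requires an anisotropic operator.

Theorem \ref{thm main} rests on the fact that, for $s$ near $1$, the interface
resembles the zero set of a harmonic function. We solve an auxiliary problem in
which the interface is forced to change its topology as $x_4$ increases, like
the level sets of $x_1^2+x_2^2-2x_3^2$. If the theorem were false, this change
would remain abrupt however slowly the data varied. We would obtain a positive
bounded solution of the linearized system, and we exclude this by a blow up
argument. The dimension enters because the zero set of $x_1^2+x_2^2-2x_3^2$ is
singular only in codimension three.

The main difficulty is that quadratic growth is not admissible for
$(-\Delta)^s$. The tails of the solutions may therefore survive the limit
$s\to1$. They turn the limit equation into a two phase version of the unstable
obstacle problem of Monneau and Weiss \cite{MW}. We show that they disappear by
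projecting onto harmonic quadratic forms, a technique of Andersson, Shahgholian
and Weiss \cite{ASW}. The continuity argument in the steepness of the data is
an idea of Jerison and Monneau \cite{JM}. The sliding method \cite{BN} is used
in the form given to it for these systems in \cite{BTWW,WW}.

Section 2 constructs the auxiliary solutions, and Section 3 studies their blow
up limits for fixed $s$. Sections 4 and 5 treat the limit $s\to1$ for the
system and for its linearization. Section 6 controls the growth at intermediate
scales, and Section 7 completes the proof. The appendix collects estimates for
$(-\Delta)^s$ that are uniform as $s\to1$.

\section{Sliding argument and a family of minimizers}

From now on $n=4$ and $s\in[7/8,1)$. The operator $L_s=(-\Delta)^s$ has symbol
$|\xi|^{2s}$ and kernel $K(x)=c_s|x|^{-4-2s}$, where $c_s$ is comparable to
$1-s$. In double integrals $K$ stands for $K(x-y)\,dx\,dy$. Put
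\[\langle h,\tilde h\rangle=\frac12\iint(h(x)-h(y))(\tilde h(x)-\tilde h(y))K,
\qquad [h]^2=\langle h,h\rangle.\]
For pairs these expressions are summed over the components. For a function $h$
and a nonnegative pair $U=(u,v)$ let
\[T(h;x,r)=\int_{|y-x|>r}|h(y)|K(y-x)\,dy,\qquad
M(U;x,r)=\max_{\overline{B_r(x)}}(u+v),\]
and $T(U;x,r)=T(u+v;x,r)$.

We consider the system
\begin{equation}\label{sys}
L_su+mu+\beta uv^2=f,\qquad L_sv+mv+\beta vu^2=g\quad\mbox{in }\R^4.
\end{equation}
Here $0\leq m\leq1$, $\beta>0$, and the \emph{data} $f,g\geq0$ are bounded
together with all their derivatives. Bounded solutions have the same
regularity. Let
\[\cP(U)=\frac m2(u^2+v^2)+\frac\beta2u^2v^2-fu-gv.\]
A \emph{minimizer} is a bounded nonnegative solution such that
\begin{equation}\label{min}
E(U+Y)-E(U):=\langle U,Y\rangle+\frac12[Y]^2+\int\big(\cP(U+Y)-\cP(U)\big)\geq0
\end{equation}
for all compactly supported $Y\in H^s\cap L^\infty$. By \eqref{sys}, the left
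hand side equals
\[\frac12[Y]^2+\int\big(\cP(U+Y)-\cP(U)-D\cP(U)\cdot Y\big).\]
This involves neither the data nor the values of $U$ off the support of $Y$. In
particular, for fixed $s$, minimality passes to locally uniform limits.

For $\eta\in C_c^\infty$, identity \eqref{product} gives
\begin{equation}\label{cacc}
[\eta u]^2+\int\eta^2(mu^2+\beta u^2v^2)=\int\eta^2fu+
\frac12\iint u(x)u(y)(\eta(x)-\eta(y))^2K,
\end{equation}
and likewise for $v$.

If $U$ is a minimizer, $r\leq1$ and $h>0$, then $h^{-1}U(x+r\,\cdot)$ is a
minimizer with parameters $mr^{2s}$, $\beta h^2r^{2s}$ and data
$h^{-1}r^{2s}(f,g)(x+r\,\cdot)$. Its tail at $(0,R)$ is
$h^{-1}r^{2s}T(U;x,rR)$. The rescaling with competition parameter $1$, and its
size, are
\[U^{x,r}=\beta^{1/2}r^sU(x+r\,\cdot),\qquad
\Theta(x,r)=\beta^{1/2}r^sM(U;x,r).\]

We now choose the data. Let $H$ be smooth and nondecreasing, with $H=0$ on
$(-\infty,0]$, $H>0$ on $(0,\infty)$ and $H=1$ on $[1,\infty)$. Set
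\begin{equation}\label{FG}
F=A\,H(\rho-R_2),\qquad G=H(2-\rho)H(|x_3|-R_1).
\end{equation}
The constants $A,R_1\geq1$ and $R_2\geq20$ are fixed in Lemma \ref{lem macro},
independently of $s$ and $\beta$. Take smooth functions
$a_1,a_2,a_3:\R\to[0,2]$, constant on $(-\infty,-2]$ and on $[2,\infty)$, with
$a_1$ nondecreasing, $a_2,a_3$ nonincreasing, and
\[(a_1,a_2,a_3)(t)=(1+t,0,1)\ \mbox{ for }|t|\leq\tfrac12,\quad
a_1(-2)=a_3(2)=0,\quad a_1+a_2\geq\tfrac14.\]
Define
\[(f_\theta,g_\theta)=\begin{cases}
\big(a_1(x_4/\theta)F,\ a_2(x_4/\theta)+a_3(x_4/\theta)G\big),&\theta\geq1,\\
(1-\theta)\big(a_1(x_4),a_2(x_4)\big)+\theta(f_1,g_1),&0\leq\theta\leq1.
\end{cases}\]
These pairs are symmetric and take values in $[0,2A+2]$. In
$\{\rho\geq R_2+1\}$ they depend only on $x_4$ and satisfy
$f_\theta+g_\theta\geq1/4$.

\begin{prop}\label{prop family}
For $m=1$ and data $(f_\theta,g_\theta)$, the system \eqref{sys} has exactly
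one bounded nonnegative solution $U_\theta$. It is a positive symmetric
minimizer, and it depends continuously on $\theta$ in $C^1_{loc}$. Along the
axis, $v/u$ decreases strictly from $+\infty$ to $0$. Moreover, $U_0$ depends
only on $x_4$.
\end{prop}

\begin{proof}
We omit $\theta$ and put $C_0=2A+2$, $\kappa=1+\beta C_0^2$. For $\tau>0$ the
operator $\cG_\tau=(L_s+\tau)^{-1}$ is the convolution with a positive,
integrable, radially decreasing kernel. Any bounded nonnegative solution
satisfies $u\leq\cG_1f\leq C_0$ and $v\leq\cG_1g\leq C_0$. Hence, uniformly in
$x'$,
\begin{equation}\label{ends}
u\to0\ \mbox{ as }x_4\to-\infty,\qquad v\to0\ \mbox{ as }x_4\to+\infty.
\end{equation}
Also $u\geq\cG_\kappa f>0$ and $v\geq\cG_\kappa g>0$.

Let $U,\hat U$ be two such solutions. For $t>0$ write $h^t=h(\cdot+te_4)$, and
let $\varphi=\hat u-u^t$, $\psi=v^t-\hat v$. Then
\begin{equation}\label{diff}
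\begin{aligned}
(L_s+1+\beta\hat v^2)\varphi&=\beta u^t(v^t+\hat v)\psi-(f^t-f),\\
(L_s+1+\beta(u^t)^2)\psi&=\beta\hat v(\hat u+u^t)\varphi-(g-g^t).
\end{aligned}
\end{equation}
Thus $(L_s+1)\varphi\leq\beta\hat u(v^t+\hat v)\psi^+$ where $\varphi>0$, and
$(L_s+1)\psi\leq2\beta\hat u\hat v\varphi^+$ where $\psi>0$. By \eqref{ends}
there is a slab $S=\{|x_4|\leq N\}$, independent of $t$, outside which both
coefficients are at most $1/2$. If $\varphi,\psi\leq0$ in $S$, the maximum
principle gives $\sup\varphi^+\leq\frac12\sup\psi^+\leq\frac14\sup\varphi^+$.
So in this case $\varphi,\psi\leq0$ in $\R^4$.

The functions $f^t-f$ and $g-g^t$ are nonnegative, and in $\{\rho\geq R_2+1\}$
they are nonzero functions of $x_4$ alone. Therefore
\begin{equation}\label{gap}
\cG_\kappa(f^t-f)\geq c(t)>0,\qquad \cG_\kappa(g-g^t)\geq c(t)>0\quad
\mbox{in }S.
\end{equation}
As $t\to\infty$ we have, uniformly in $S$, that $v^t\to0$, $\hat v\geq c(1)$ and
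\[u^t-\hat u\geq\cG_1(f^1-f)-\beta\cG_1\big(u^t(v^t)^2\big)\geq c(1)-o(1).\]
Hence $\varphi,\psi\leq0$ for large $t$. Whenever $\varphi,\psi\leq0$ for some
$t>0$, \eqref{diff} and \eqref{gap} give $\varphi,\psi\leq-c(t)$ in $S$. By
uniform continuity we can then decrease $t$. So the inequalities hold down to
$t=0$, and exchanging $U$ and $\hat U$ proves uniqueness. Taking $\hat U=U$
gives $u^t>u$ and $v^t<v$ everywhere. With \eqref{ends} this proves the claim
on $v/u$.

For existence, start from $(u_0,v_0)=(C_0,0)$ and iterate
\[u_{j+1}=\cG_\kappa\big(f+\beta(C_0^2-v_j^2)u_j\big),\qquad
v_{j+1}=\cG_\kappa\big(g+\beta(C_0^2-u_j^2)v_j\big).\]
These pairs are symmetric and take values in $[0,C_0]$. Since $u_j$ decreases
and $v_j$ increases, they converge to a symmetric solution.

Next minimize $\frac12[U]^2+\int\cP(U)$ among pairs vanishing outside $B_R$.
Taking absolute values and truncating, we may assume that the minimum is
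attained at a pair with values in $[0,C_0]$. As $R\to\infty$ a subsequence
converges to a minimizer, which must be $U_\theta$. The remaining claims follow
from uniqueness and interior estimates.
\end{proof}

\section{Blow up analysis for fixed $s$}

In this section constants may depend on $s$, but not on $\beta$ or $\theta$.

\begin{lem}\label{lem tail}
There are $c,C>0$ and $\gamma\in(0,1)$ such that, for $U=U_\theta$, $x\in\R^4$
and $0<r'\leq r\leq1$,
\begin{gather}
T(U;x,1)\geq c,\qquad r^{2s}T(U;x,r)\leq Cr^{-4}\int_{B_r(x)}(u+v),
\label{nondeg}\\
T(U;x,r)\leq C(r'/r)^\gamma\,T(U;x,r').\label{decay}
\end{gather}
\end{lem}

\begin{proof}
Fix $0\leq\zeta\in C_c^\infty(B_{1/4})$ with $\int\zeta=1$. For an arbitrary
minimizer put $\tau=T(U;0,1)+\int(f+g)\zeta$ and $a=\int_{B_1}(u+v)$. We claim
that
\begin{equation}\label{claim}
f+g\leq C_1\tau\ \mbox{ in }B_1\quad\Longrightarrow\quad \tau\leq C(C_1)\,a.
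\end{equation}
Multiplying $U$ by a constant, we may assume that $\tau=1$. We may also assume
$a\leq1$. Then $U$ is bounded in $B_{3/4}$ by Lemma \ref{lem A}(i).

Let $\chi\in C_c^\infty(B_{1/2})$ be a cutoff equal to $1$ in $B_{1/3}$, and
$V=(1-\chi)U$. Since $(1-\chi)^4-1+4\chi\leq6\chi^2$, the second form of
\eqref{min} and \eqref{cacc} give $E(V)-E(U)\leq Ca$. Suppose, say, that
$T(u;0,1)+\int f\zeta\geq1/2$. As $V=0$ in $B_{1/3}$, for $t>0$ we have
\begin{align*}
E(V+(t\zeta,0))-E(V)&\leq-t\iint\zeta(x)(1-\chi(y))u(y)K-t\int f\zeta+Ct^2\\
&\leq-ct+Ct^2.
\end{align*}
Minimality gives $Ca\geq ct-Ct^2$ for all $t>0$, which proves \eqref{claim}.

For each $x$ there is $y$ with $3\leq|y-x|\leq R_2+3$ and
$f_\theta+g_\theta\geq1/4$ in $B_1(y)$. Applying \eqref{claim} in this ball
gives the first inequality in \eqref{nondeg}. Hence
$f_\theta+g_\theta\leq CT(U;x,r)$, and \eqref{claim} in $B_r(x)$ gives the
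second one.

By \eqref{nondeg} and Lemma \ref{lem A}(i),
$M(U;x,r/2)\leq Cr^{-4}\int_{B_r(x)}(u+v)$. So for a small fixed $\sigma$, at
least half of this integral comes from $B_r(x)\setminus B_{\sigma r}(x)$. Using
\eqref{nondeg} again we get $T(U;x,\sigma r)\geq(1+c)T(U;x,r)$. Iteration gives
\eqref{decay}.
\end{proof}

For $N\geq2$ let $\cK_{\beta,N}$ be the set of all $U_\theta^{x,r}$ such that
$\theta\geq0$, $x$ lies on the axis, $r\leq1$, and
\begin{equation}\label{window}
N^{-1}\leq v_\theta(x)/u_\theta(x)\leq N,\qquad N^{-1}\leq\Theta(x,r)\leq N.
\end{equation}
We regard it as a subset of the metric space $C^1_{loc}(\R^4)$.

\begin{prop}\label{prop connected}
Suppose that the conclusion of Theorem \ref{thm main} fails for $s$. Then for
every $N$ and all sufficiently large $\beta$:

\noindent{\rm(i)} every $V\in\cK_{\beta,N}$ satisfies
$|\nabla_{x'}V|\leq1/N$ in $B_N$;

\noindent{\rm(ii)} no element of the closure of $\cK_{\beta,N}$ is independent
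of $x_4$.
\end{prop}

\begin{proof}
Let $V_j=U_{\theta_j}^{x_j,r_j}\in\cK_{\beta_j,N}$ with $\beta_j\to\infty$. By
Lemma \ref{lem tail},
\begin{equation}\label{tight}
T(V_j;0,R)\leq CR^{-\gamma}\quad\mbox{for }1\leq R\leq1/r_j.
\end{equation}
Taking $R=1/r_j$ and using \eqref{nondeg}, we find
$\beta_j^{1/2}r_j^{3s}\leq Cr_j^\gamma$. Hence $r_j\to0$, and the data of $V_j$
tend to zero. Summing \eqref{tight} over dyadic annuli and using Lemma
\ref{lem A}(i), we get
\[\limsup_jM(V_j;0,R)\leq CR^{2s-\gamma}\quad\mbox{for }R\geq1.\]
By Lemma \ref{lem A}(ii) a subsequence converges in $C^1_{loc}$. By
\eqref{tight} the limit solves the equations in \eqref{main}. It is smooth,
symmetric and minimizing. It is positive by \eqref{window} and the strong
maximum principle.

The set $\cS$ of all such limits is compact, and any given neighborhood of
$\cS$ contains $\cK_{\beta,N}$ for large $\beta$. For $(u,v)\in\cS$ the
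nonnegative functions $\varphi=\partial_4u$ and $\psi=-\partial_4v$ satisfy
\[L_s\varphi+v^2\varphi=2uv\psi,\qquad L_s\psi+u^2\psi=2uv\varphi.\]
(Their tails are finite, by an integration by parts.) So either both vanish
identically or both are positive. In the second case $(u,v)$ is one dimensional
by our assumption. Being even in $x'$, it then depends only on $x_4$.

Thus $\cS=\cS_0\cup\cS_1$, where the elements of $\cS_0$ are independent of
$x_4$ and those of $\cS_1$ are independent of $x'$. Both sets are compact.
Since \eqref{main} has no constant solution, $\cS_0$ has positive distance from
the closed set of all pairs independent of $x'$. In the same way, $\cS_1$ has
positive distance from the set of all pairs independent of $x_4$.

For large $\beta$ we have $\Theta(x,1)>N$ by \eqref{nondeg}. Moreover,
$\Theta(x,r)$ is continuous and strictly increasing in $r$, and tends to $0$ as
$r\to0$. By Proposition \ref{prop family}, $\theta$ and the two quantities in
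\eqref{window} therefore parametrize $\cK_{\beta,N}$ continuously by
$[0,\infty)\times[N^{-1},N]^2$. So $\cK_{\beta,N}$ is connected. Its elements
with $\theta=0$ are independent of $x'$. Hence any given neighborhood of
$\cS_1$ contains $\cK_{\beta,N}$ for large $\beta$, which gives (i) and (ii).
\end{proof}

\section{The limit $s\to1$, $\beta\to\infty$}

A sequence of minimizers $U_k$ is called \emph{segregating} if it is locally
uniformly bounded and
\begin{gather*}
s_k\to1,\quad\beta_k\to\infty,\quad m_k\to m,\quad
(f_k,g_k)\to(f,g)\mbox{ in }C^1_{loc},\\
T(u_k;0,1)\to\mu_1<\infty,\qquad T(v_k;0,1)\to\mu_2<\infty.
\end{gather*}
We write $\mu=\mu_1+\mu_2$.

Such a sequence can be \emph{localized} to $B_R$. Indeed, let
$\chi\in C_c^\infty$ be a cutoff equal to $1$ in $B_{2R}$. By Lemma
\ref{lem B}, $\chi U_k$ solves \eqref{sys} in $B_R$ with nonnegative data
converging to $(f+\mu_1,g+\mu_2)$ in $C^1(B_R)$. It satisfies \eqref{min} for
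$Y$ supported in $B_R$.

\begin{lem}\label{lem gamma}
A subsequence of a segregating sequence converges in $L^2_{loc}$ to
$(w^+,w^-)$, where $w\in C^1(\R^4)$ minimizes
\[J(w)=\int\frac12|\nabla w|^2+\frac m2w^2-(f+\mu_1)w^+-(g+\mu_2)w^-\]
under perturbations in $C_c^\infty$. Moreover,
\begin{equation}\label{EL}
-(g+\mu_2)\leq-\Delta w+mw\leq f+\mu_1,
\end{equation}
with equality on the left in $\{w<0\}$ and on the right in $\{w>0\}$.
\end{lem}

We call $w$ the limit of the sequence.

\begin{proof}
Localize to a large ball $B_R$ and keep the notation $U_k$. By \eqref{cacc},
$[U_k]^2+\beta_k\int u_k^2v_k^2\leq C$. So a subsequence converges in $L^2$ to
$(u,v)$ with $uv=0$. Fatou's lemma on the Fourier side gives $u,v\in H^1$. Put
$w=u-v$.

Let $\zeta\in C_c^\infty(B)$, where $B=B_{R/2}$, and let
$\eta\in C_c^\infty(B_R)$ be a cutoff equal to $1$ in $B$. Set $d_k=(u_k-u)^+$
and $e_k=(v_k-v)^+$. These tend to $0$ in $L^2$ and have bounded seminorms.
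Since $u\in H^1$, splitting into low and high frequencies gives
$\langle u,\eta^2d_k\rangle\to0$. By \eqref{product} and $L_{s_k}u_k\leq C$ in
$B_R$,
\[[\eta d_k]^2=\langle d_k,\eta^2d_k\rangle+o(1)
\leq\langle u_k-u,\eta^2d_k\rangle+o(1)\leq o(1).\]
The same holds for $e_k$. So $V_k=(V_k^1,V_k^2):=U_k-\eta(d_k,e_k)$ satisfies
$[V_k]^2=[U_k]^2+o(1)$ and $0\leq V_k\leq U_k$. In $B$ it equals
$(\min(u_k,u),\min(v_k,v))$, so its components have product zero there.

Put $z_k=V_k^1-V_k^2$. Define $\tilde V_k=((z_k+\zeta)^+,(z_k+\zeta)^-)$ in $B$
and $\tilde V_k=V_k$ elsewhere. Then
\[[\tilde V_k]^2-[V_k]^2=[z_k+\zeta]^2-[z_k]^2+
2\langle\tilde V_k^1,\tilde V_k^2\rangle-2\langle V_k^1,V_k^2\rangle.\]
The contribution of $B\times B$ to $\langle\tilde V_k^1,\tilde V_k^2\rangle$ is
nonpositive. Its contribution to $-\langle V_k^1,V_k^2\rangle$ is at most
\[\iint u(x)v(y)K=-\langle u,v\rangle\longrightarrow
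-\int\nabla u\cdot\nabla v=0.\]
Outside $B\times B$ the two integrands differ only when one point lies in
$\operatorname{supp}\zeta$ and the other outside $B$. This contributes
$O(1-s_k)$. Finally, the interaction energy of $\tilde V_k$ does not exceed
that of $U_k$. Hence
\[0\leq\limsup_k\big(E(\tilde V_k)-E(U_k)\big)\leq J(w+\zeta)-J(w).\]
Variations of one sign give \eqref{EL}, and hence $w\in C^1$. Variations
supported in $\{w\neq0\}$ give the equalities.
\end{proof}

\begin{lem}\label{lem reg}
A segregating sequence is bounded in $C^{1/2}_{loc}$ and in $H^1_{loc}$. If its
limit is $w$, then $\beta_k\min(u_k,v_k)$ and $\nabla U_k$ are bounded on
compact subsets of $\{w\neq0\}$.
\end{lem}

\begin{proof}
\emph{H\"older bound.} We follow the blow up scheme of \cite{NTTV}. Suppose
that
\[\ell_k=\max_{x,y\in\overline{B_R}}\big(R-\max(|x|,|y|)\big)
\frac{|U_k(x)-U_k(y)|}{|x-y|^{1/2}}\to\infty.\]
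Let the maximum be attained at $x_k,y_k$, with weight $d_k$. Put
$r_k=|x_k-y_k|$ and $h_k=|U_k(x_k)-U_k(y_k)|=\ell_kr_k^{1/2}/d_k$. As $h_k$ is
bounded, $r_k\to0$ and $r_k/d_k\to0$.

Let $\hat U_k=h_k^{-1}U_k(x_k+r_k\cdot)$, with competition parameter
$\hat\beta_k$. Its $C^{1/2}$ seminorm in $B_{d_k/2r_k}$ is at most $2$. So a
subsequence of $\hat U_k-\hat U_k(0)$ converges locally uniformly to a
nonconstant pair $(\bar u,\bar v)=O(|x|^{1/2})$. The data and the mass terms in
the equation for $\hat U_k$ are locally $O(r_k^{2s_k}/h_k)=o(1)$. The tails of
$\hat U_k-\hat U_k(0)$ at $(0,1)$ are at most
$C(1-s_k)+C(r_k/d_k)^{2s_k}/h_k=o(1)$. By Lemma \ref{lem B},
\begin{equation}\label{dist}
\hat\beta_k\hat u_k\hat v_k^2\to\Delta\bar u,\qquad
\hat\beta_k\hat v_k\hat u_k^2\to\Delta\bar v
\end{equation}
in distributions. Being nonnegative, both sequences are bounded in $L^1_{loc}$.
We show that $(\bar u,\bar v)$ is constant, which is a contradiction.

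Suppose first that $\hat U_k(0)$ is bounded. If $\hat\beta_k\to\infty$, Lemma
\ref{lem gamma} shows that $\hat U_k\to(\hat w^+,\hat w^-)$ with $\hat w$
harmonic and sublinear, hence constant. If $\hat\beta_k$ has a finite limit,
apply fact (1) of the introduction, or Liouville's theorem if this limit is $0$.

Otherwise we may assume $\hat u_k(0)\to\infty$. With
$b_k=\hat\beta_k\hat u_k(0)^2$, \eqref{dist} gives
$b_k\hat v_k\to\Delta\bar v$. If $b_k\to\infty$, then $\hat v_k\to0$. If
$b_k\to b<\infty$, then $\Delta\bar v-b\bar v$ is constant. In both cases the
sublinear function $\bar v$ is constant. If $\hat v_k(0)\to\infty$, the same
argument applies to $\bar u$. If $\hat v_k(0)$ is bounded, then
$\hat v_k/\hat u_k\to0$ locally uniformly, and \eqref{dist} gives
$\Delta\bar u=0$. So $\bar u$ is constant too.

\emph{$H^1$ bound.} Testing \eqref{sys} with a cutoff shows that $L_{s_k}u_k$
is bounded in $L^1_{loc}$. Let $\delta_zh=h(\cdot+z)-h$, $|z|\leq1$. The
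H\"older bound and \eqref{product} give $[\eta\delta_zu_k]^2\leq C|z|^{1/2}$.
By \eqref{cacc}, $[u_k(\cdot+z)\delta_z\eta]^2\leq C|z|^2$. Hence
$[\delta_z(\eta u_k)]^2\leq C|z|^{1/2}$, and so
\[\int_{2^j\leq|\xi|\leq2^{j+1}}|\xi|^{2s_k}|\widehat{\eta u_k}|^2\leq C2^{-j/2}
\quad\mbox{for }j\geq0.\]
Since $2-2s_k\leq1/4$, summation gives the bound. The same applies to $v_k$.

\emph{The last claim.} Near a point where $w>0$, uniform convergence gives
$u_k\geq c$. Then $v_k\leq C/\beta_k$ by Lemma \ref{lem A}(iii). So
$L_{s_k}u_k$ and $L_{s_k}v_k$ are bounded, and Lemma \ref{lem A}(ii) applies.
The case $w<0$ is the same.
\end{proof}

\section{The limit of the linearized system}

For a solution $U$ of \eqref{sys} and $\Phi=(\Phi^1,\Phi^2)$ put
\[\cL\Phi=\big((L_s+m+\beta v^2)\Phi^1-2\beta uv\Phi^2,\
(L_s+m+\beta u^2)\Phi^2-2\beta uv\Phi^1\big),\]
and let $Q(Y)=\int Y\cdot\cL Y$. If $\cL\Phi=0$ and $\Phi^1,\Phi^2>0$, then
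\eqref{product} gives, for $Y=(\omega_1\Phi^1,\omega_2\Phi^2)$ with compact
support,
\begin{equation}\label{ground}
\begin{aligned}
Q(Y)={}&\frac12\sum_i\iint\Phi^i(x)\Phi^i(y)(\omega_i(x)-\omega_i(y))^2K\\
&+2\beta\int uv\,\Phi^1\Phi^2(\omega_1-\omega_2)^2.
\end{aligned}
\end{equation}
This is the nonlocal form of an identity used in \cite{BCN,BTWW}.

\begin{prop}\label{prop linear}
Let $U_k$ be a segregating sequence with $\mu=0$ and limit $w$. Assume that
each point of $\Gamma=\{w=0\}$ has a neighborhood in which $f_k=g_k=0$ for
large $k$. Assume also that $\Sigma=\{w=|\nabla w|=0\}$ lies in a finite union
of lines. Let $\Phi_k$ be smooth, bounded, positive solutions of
$\cL_k\Phi_k=0$ with
\begin{equation}\label{morrey}
\int_{B_r(x)}|\Phi_k|^2\leq r^{7/2}\quad\mbox{for all }x\in\R^4,\ r\leq1.
\end{equation}
Then a subsequence of $\Phi_k$ converges strongly in $L^2_{loc}$ to
$(\varphi\one_{\{w>0\}},\varphi\one_{\{w<0\}})$, where
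$\Delta\varphi=m\varphi$ in $\R^4$.
\end{prop}

\begin{proof}
\emph{Step 1. Convergence.} By \eqref{morrey}, the tails of $\Phi_k$ at any
fixed radius are $O(1-s_k)$. Locally in $\{w>0\}$ we have $u_k\geq c$ and
$v_k\leq C/\beta_k$. There $L_{s_k}(\Phi_k^1+\Phi_k^2)\leq
C(\Phi_k^1+\Phi_k^2)$, so $\Phi_k$ is bounded by Lemma \ref{lem A}(i). Lemma
\ref{lem A}(iii) gives $\Phi_k^2\leq C/\beta_k$, and hence
$(L_{s_k}+m_k)\Phi_k^1\to0$ locally uniformly. So a subsequence of $\Phi_k^1$
converges in $C^1_{loc}(\{w>0\})$ to a solution $\varphi$ of
$\Delta\varphi=m\varphi$. In $\{w<0\}$ we define $\varphi$ as the limit of
$\Phi_k^2$ in the same way.

The set $\Gamma$ has Hausdorff dimension at most $3$. So a compact part of it
can be covered by finitely many balls with $\sum r_i^{7/2}$ as small as we
wish. By \eqref{morrey}, the convergence is strong in $L^2_{loc}(\R^4)$.

\emph{Step 2. Two Green identities.} Let $x_0\in\Gamma\setminus\Sigma$. Choose
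a ball $B$ about $x_0$ in which the data vanish and $z_0:=\partial_ew\geq c>0$
for some unit vector $e$. By \eqref{EL}, $\Delta w=mw$ in $B$. Localize $U_k$
to a larger ball, and put
\[Z_k=(Xu_k,-Xv_k),\quad\mbox{where }X=\partial_e\ \mbox{ or }\
X=(x-x_0)\cdot\nabla+s_k.\]
Correspondingly, let
\[(z,h)=(z_0,0)\quad\mbox{or}\quad(z,h)=((x-x_0)\cdot\nabla w+w,\,-2mw).\]
In both cases $-\Delta z+mz=h$ in $B$.

The localized data tend to $0$ in $C^1(B)$. Differentiating \eqref{sys}, we
therefore find that $\cL_kZ_k\to(h\one_{\{w>0\}},h\one_{\{w<0\}})$ uniformly in
$B$. By Lemma \ref{lem reg}, $Z_k$ is bounded in $L^2(\R^4)$ and locally
bounded in $B\setminus\Gamma$. Lemma \ref{lem A}(ii) then gives $Z_k^1\to z$ in
$C^1_{loc}(B\cap\{w>0\})$ and $Z_k^2\to z$ in $C^1_{loc}(B\cap\{w<0\})$.

Let $B'$ be a smaller concentric ball, and let $\xi\in C_c^\infty(B)$ equal $1$
in $B'$. By \eqref{product},
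\[Q(\xi Z_k)=\int\xi^2Z_k\cdot\cL_kZ_k+
\frac12\sum_i\iint Z_k^i(x)Z_k^i(y)(\xi(x)-\xi(y))^2K\leq C.\]
With $D_k^i(x,y)=Z_k^i(x)\Phi_k^i(y)-Z_k^i(y)\Phi_k^i(x)$, identity
\eqref{ground} yields
\begin{equation}\label{wronsk}
\iint_{B'\times B'}\frac{D_k^i(x,y)^2}{\Phi_k^i(x)\Phi_k^i(y)}K\leq C.
\end{equation}

For $\eta\in C_c^\infty(B')$ and $x\in B'$ define
\[j_k^i(x)=\frac12\int_{B'}(\eta(x)-\eta(y))D_k^i(x,y)K(x-y)\,dy.\]
The zero order part of $\cL_k$ is a symmetric matrix, and $\cL_k\Phi_k=0$. So
\begin{align*}
\int\eta\,\Phi_k\cdot\cL_kZ_k
&=\sum_i\big(\langle Z_k^i,\eta\Phi_k^i\rangle-\langle\Phi_k^i,\eta Z_k^i\rangle\big)\\
&=\int_{B'}(j_k^1+j_k^2)+O(1-s_k).
\end{align*}
The integral $\int(\eta(x)-\eta(y))^2K(x-y)\,dy$ is bounded uniformly in $x$
and $k$. Hence \eqref{wronsk} and the Cauchy--Schwarz inequality give, for
every measurable $\Omega\subset B'$,
\begin{equation}\label{equi}
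\int_\Omega|j_k^i|\leq C\|\Phi_k^i\|_{L^2(\Omega)}^{1/2}.
\end{equation}

Off $\Gamma$ put $I_z=\varphi\nabla z-z\nabla\varphi$. For every $\sigma>0$,
$\frac12\int_{B_\sigma}y\otimes y\,K(y)\,dy$ tends to the identity matrix as
$s\to1$. So the $C^1$ convergence gives $j_k^1\to\nabla\eta\cdot I_z$ locally
uniformly in $B'\cap\{w>0\}$, and the same for $j_k^2$ in $B'\cap\{w<0\}$. By
\eqref{equi} and Step 1, $j_k^1+j_k^2\to\nabla\eta\cdot I_z$ in $L^1(B')$. As
$\eta$ is arbitrary, $I_z\in L^1_{loc}(B')$ and
\begin{equation}\label{green}
\int\nabla\eta\cdot I_z=\int\eta\varphi h\quad\mbox{for all }
\eta\in C_c^\infty(B').
\end{equation}

\emph{Step 3. The equation holds across $\Gamma\setminus\Sigma$.} Since
$z_0\nabla\varphi=\varphi\nabla z_0-I_{z_0}$, the function $\varphi$ is of
class $W^{1,1}$ on each side of $\Gamma$ near $x_0$. Let $\varphi_\pm$ be its
traces from $\{\pm w>0\}$, and let $\nu=\nabla w/|\nabla w|$.

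Take the second choice of $z$, and write $z=\omega z_0$. Then
\[I_z=\omega I_{z_0}+\varphi z_0\nabla\omega,\qquad
h=-z_0\Delta\omega-2\nabla z_0\cdot\nabla\omega.\]
Subtract from \eqref{green} the identity
$\int\nabla(\eta\omega)\cdot I_{z_0}=0$. This gives
\[0=\int_{B'\setminus\Gamma}\operatorname{div}(\eta\varphi z_0\nabla\omega)
=\int_\Gamma\eta z_0\,\partial_\nu\omega\,(\varphi_--\varphi_+).\]
Now $z(x_0)=0$ and $\nabla z(x_0)=2\nabla w(x_0)$, so $\partial_\nu\omega\neq0$
near $x_0$. Hence $\varphi_+=\varphi_-$, and $\varphi\in W^{1,1}$ near $x_0$.
Then \eqref{green} for $z_0$ says that $z_0(\Delta\varphi-m\varphi)=0$ there in
distributions.

\emph{Step 4. The set $\Sigma$ is removable.} In a fixed ball, the
$\sigma$-neighborhood of the lines containing $\Sigma$ is covered by $C/\sigma$
balls of radius $2\sigma$. By \eqref{morrey}, the integral of $\varphi$ over it
is $O(\sigma^{11/4})$. Cutting off a test function in this neighborhood
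produces an error $O(\sigma^{3/4})$, which tends to zero.
\end{proof}

We also need a Liouville theorem for the linearization of \eqref{local}.

\begin{lem}\label{lem liouville}
Let $V=(u,v)$ be a nonnegative solution of \eqref{local} in $\R^4$ with
$u+v\leq C(1+|x|)^{5/4}$. Let $\cL\Phi=0$, where $s=\beta=1$ and $m=0$. If
$\int_{B_r(x)}|\Phi|^2\leq r^{7/2}$ for all $x$ and $r$, then $\Phi=0$.
\end{lem}

\begin{proof}
If one component of $V$ vanishes, the other is constant. Otherwise, by facts
(2) and (3), $V$ depends on one variable and $u'>0>v'$. In both cases
$Q\geq0$; in the second this is the local form of \eqref{ground}.

Let $V$ be invariant in the direction $e$. Testing $Q\geq0$ with functions that
vary slowly along $e$ shows that the corresponding form on $e^\perp$ is
nonnegative. Hence $Q(Y)\geq\int|\partial_eY|^2$. Since
$Q(\eta\Phi)=\int|\Phi|^2|\nabla\eta|^2$, we get
\[\int_{B_R}|\partial_e\Phi|^2\leq CR^{-2}\int_{B_{2R}}|\Phi|^2.\]
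The same estimate applies to the solution $\partial_e\Phi$, so
$\partial_e^2\Phi=0$. The uniform bound on unit balls then gives
$\partial_e\Phi=0$.

If $V$ is constant, it follows that $\Phi$ is constant, and hence zero.
Otherwise $\Phi$ depends on the same variable as $V$, and
$\int_{-R}^R|\Phi|^2\leq CR^{1/2}$. For a cutoff $\eta$ at scale $R$ the one
dimensional form satisfies $Q(\eta\Phi)\leq CR^{-3/2}$. By the local form of
\eqref{ground}, $\Phi=c(u',-v')$ for a constant $c$. Since $u'$ is positive and
increasing, $c=0$.
\end{proof}

\section{Growth bound at intermediate scales}

In this section $U_k$ is a sequence of minimizers with
\begin{equation}\label{seq}
m=1,\quad\mbox{data }(\lambda_kF,G),\quad
\lambda_k\to\lambda\in[\tfrac34,\tfrac54],\quad s_k\to1,\quad\beta_k\to\infty.
\end{equation}
It is uniformly bounded in $\R^4$. So for any points $x_k$, a subsequence of
$U_k(x_k+\cdot)$ is segregating with $\mu=0$.

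\begin{lem}\label{lem macro}
The constants in \eqref{FG} can be chosen so that the limit $w$ of any such
subsequence has the following properties.

\noindent{\rm(i)} In a neighborhood of each zero of $w$, the data vanish for
large $k$.

\noindent{\rm(ii)} Each zero of $w$ has order at most two, and
$\{w=|\nabla w|=0\}$ lies in a finite union of lines.

\noindent{\rm(iii)} If all $x_k=0$, then $w(0)$ has the sign of $\lambda-1$.
\end{lem}

\begin{proof}
We first claim that there is a universal $\varepsilon>0$ with the following
property. Suppose $w$ minimizes $J$ with $m=1$ and $\mu=0$, that $g=0$ and
$w\geq-\varepsilon$ in $B_5$, and that $f\geq1/2$ in some ball $B\subset B_4$
of radius $1/2$. Then $w(0)>\varepsilon$.

Indeed, $w+\varepsilon$ is a nonnegative supersolution of $-\Delta+1$ in $B_5$.
If $w(0)\leq\varepsilon$, the mean value inequality gives
$\|w\|_{L^1(B_4)}\leq C\varepsilon$. For a fixed bump $\zeta\geq0$ supported in
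$B$ we obtain
\[0\leq J(w+t\zeta)-J(w)\leq Ct\varepsilon+Ct^2-\frac12\int(t\zeta-\varepsilon)^+.\]
This is false if first $t$ and then $\varepsilon$ is chosen small. The claim
follows. It also holds with $(w,f,g)$ replaced by $(-w,g,f)$.

Let $P_1=(1-\Delta)^{-1}F$ and $P_2=(1-\Delta)^{-1}G$. Given $R_1$ and $R_2$,
define $A$ by $P_1(0)=P_2(0)$. Then $P_1=P_2(0)I_0(\rho)$ for $\rho\leq R_2$,
where $I_0$ is the modified Bessel function. Choose $R_1$ so large that
$2P_2(0)I_0(7)\leq\varepsilon$. Then choose $R_2\geq20$ so large that $A\geq1$
and $P_2\leq\varepsilon$ for $\rho\geq R_2-5$.

Let $(f,g)$ be the limit of the translated data. By \eqref{EL},
\[-(1-\Delta)^{-1}g\leq w\leq(1-\Delta)^{-1}f.\]
By our choices the claim applies at every point of $\operatorname{supp}f$ and
of $\operatorname{supp}g$. So $w>\varepsilon$ on the first set and
$w<-\varepsilon$ on the second. Hence $-\Delta w+w=f-g$. In other words, $w$ is
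the limit of $w_\lambda(x_k+\cdot)$, where $w_\lambda=\lambda P_1-P_2$. This
gives (iii). Taking $x_k=0$ also shows that $|w_\lambda|>\varepsilon$ on the
supports of $F$ and $G$, which gives (i).

In $\{\rho<R_2\}$ we have $\partial_\rho w_\lambda\geq\lambda P_2(0)I_0'(\rho)
\geq c\rho$, because $P_2$ is nonincreasing in $\rho$. If $w$ has a zero, then
$\rho(x_k)$ is bounded, and we may assume that $\rho(x_k)=0$. The same
inequality then holds for $w$, whose zeros lie in $\{\rho<R_2\}$. So they have
order at most two, and those of order two lie in $\{\rho=0\}$. If there is a
zero in this plane, then $x_k'$ is bounded and $w$ is a translate of
$w_\lambda$. Finally, $w_\lambda$ is independent of $x_4$. Its restriction to
$\{\rho=0\}$ is analytic for $|x_3|<R_1$ and less than $-\varepsilon$ for
$|x_3|\geq R_1$. So it vanishes for finitely many values of $x_3$.
\end{proof}

The next lemma removes the tails.

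\begin{lem}\label{lem proj}
There is $\delta>0$ with the following property. Let $W\in C^1(\R^4)$ satisfy
\eqref{EL}, including the equality statements, with $m=f=g=0$. If
\[|W|\leq C(1+|x|)^{5/2}\quad\mbox{and}\quad
\mu R^2\leq\delta\max_{\overline{B_R}}|W|\ \mbox{ for all }R\geq1,\]
then $\mu=0$. Hence $W$ is a harmonic polynomial of degree at most two.
\end{lem}

\begin{proof}
Suppose $\mu>0$ and normalize $\mu=1$, so that $|\Delta W|\leq1$. Let $N$ be the
Newtonian kernel, and let $N_2(x,y)$ be the Taylor polynomial of degree two of
$N(x-y)$ at $x=0$. By Liouville's theorem,
\[W(x)=p_0(x)-\int\big(N(x-y)-N_2(x,y)\one_{\{|y|>1\}}\big)\Delta W(y)\,dy\]
for a harmonic polynomial $p_0$ of degree at most two.

Let $R\geq1$ and $|x|\leq R$. The region $|y|>2R$ contributes at most $CR^2$ to
the integral. In the region $|y|<2R$, the same is true of $N(x-y)$ and of the
constant and linear terms of $N_2$. The quadratic terms contribute a harmonic
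quadratic form. Put $W_R=R^{-2}W(R\,\cdot)$, and let $q_R$ be its orthogonal
projection in $L^2(\partial B_1)$ onto the harmonic quadratic forms. For large
$R$ we conclude that
\[\|W_R-q_R\|_{L^\infty(B_1)}\leq C_1,\qquad
\|q_R\|_{L^\infty(B_1)}\geq\delta^{-1}-C_1,\]
where $C_1$ is universal.

Thus $\Delta W_R=-\mu_1$ where $q_R>C_1$, and $\Delta W_R=\mu_2$ where
$q_R<-C_1$. Also $\int_{B_1}q_R^+=\int_{B_1}q_R^-$. By Green's formula,
\begin{align*}
\frac R2\frac d{dR}\int_{\partial B_1}q_R^2
&=\int_{\partial B_1}(\partial_\nu W_R-2W_R)q_R=\int_{B_1}q_R\Delta W_R\\
&\leq-\frac12\int_{B_1}|q_R|+C\leq-1,
\end{align*}
provided $\delta$ is small. This cannot hold for all large $R$.
\end{proof}

\begin{prop}\label{prop growth}
Let $U_k$ be symmetric minimizers satisfying \eqref{seq}. Suppose that
$r_k\to0$ and $\Theta_k(x_k,r_k)\to\infty$. Then a subsequence of
\[U_k(x_k+r_k\,\cdot)/M(U_k;x_k,r_k)\]
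is segregating with $m=f=g=\mu=0$, and it satisfies the assumptions on $U_k$ in
Proposition \ref{prop linear}. Its limit is a nonzero harmonic polynomial $p$.
If $|x_k'|/r_k\to\infty$, then $p$ is affine.
\end{prop}

\begin{proof}
Let $w$ be the limit of $U_k(x_k+\cdot)$. The convergence is locally uniform by
Lemma \ref{lem reg}. If $w(0)\neq0$, the claims hold with $p=\pm1$. So assume
$w(0)=0$. Then the data vanish in a fixed ball about $x_k$.

Fix $\Lambda>1$ so that
$\max_{\overline{B_\Lambda}}|q|<\Lambda^{5/2}\max_{\overline{B_1}}|q|$ for all
nonzero polynomials $q$ of degree at most two. Write $M_k(r)=M(U_k;x_k,r)$.
Call a radius $r$ \emph{good} if
\begin{equation}\label{good}
M_k(\Lambda r)\leq\Lambda^{5/2}M_k(r),\qquad
r^{2s_k}T(U_k;x_k,r)\leq\delta M_k(r).
\end{equation}
The zero of $w$ at the origin has order at most two, and the tails at fixed
radii are $O(1-s_k)$. So there is $r_0>0$ such that each compact subset of
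$(0,r_0]$ consists of good radii for large $k$.

Suppose that $r_k\leq t_k\to0$ and that all radii in $[t_k,r_0]$ are good. The
pair $U_k(x_k+t_k\cdot)/M_k(t_k)$ has competition parameter
$\Theta_k(x_k,t_k)^2\geq\Theta_k(x_k,r_k)^2\to\infty$. By \eqref{good}, a
subsequence is segregating, and its limit satisfies the hypotheses of Lemma
\ref{lem proj}. So $\mu=0$, and the limit is a nonzero harmonic polynomial of
degree at most two. Along this subsequence, both inequalities in \eqref{good}
are therefore eventually strict at $r=t_k$.

If $[r_k,r_0]$ contained a radius that is not good for infinitely many $k$, we
could take for $t_k$ the supremum of these radii. By continuity, $t_k$ would be
good with equality in one part of \eqref{good}. We have just excluded this.
Hence we may take $t_k=r_k$, and we obtain $p$.

It remains to use the symmetry. The affine function $\partial_4p$ is
nonnegative, so it is constant. Suppose first that $\rho(x_k)/r_k\to\infty$.
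After a rotation, $\partial_2p=0$ and $\partial_1p\geq0$. So $\partial_1p$ is
constant too, and $\Delta p=0$ shows that $p$ is affine.

If $\rho(x_k)/r_k$ is bounded, then after a translation $p$ is radial in
$(x_1,x_2)$. Thus
\[p=b_1(x_1^2+x_2^2-2x_3^2)+b_2x_3+b_3x_4+b_4,\]
and $\{p=|\nabla p|=0\}$ lies in a line. If in addition
$|x_k'|/r_k\to\infty$, then $p$ is monotone in $x_3$, so $b_1=0$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

Suppose that the conclusion fails for a sequence $s_k\to1$. Choose
$\beta_k\geq k$ so large that Proposition \ref{prop connected} holds with
$s=s_k$ and $N=2k$.

\subsection{A positive solution of the linearized system}
For fixed $k$, let $t_\theta e_4$ be the point of the axis where the two
components of $U_\theta$ are equal. As $\theta\to\infty$, every limit of
$U_\theta(\cdot\pm\frac\theta4e_4)$ is a minimizer with data
$((1\pm\frac14)F,G)$. If $k$ is large, all minimizers with these data satisfy
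$\pm(u-v)(0)>0$, by Lemma \ref{lem macro}(iii). Hence $|t_\theta|<\theta/4$ for
large $\theta$.

Along a sequence $\theta\to\infty$, the translates $U_\theta(\cdot+t_\theta
e_4)$ therefore converge to a positive symmetric minimizer $U_k$ with data
$(\lambda_kF,G)$, where $|\lambda_k-1|\leq1/4$. We may assume \eqref{seq}.
Proposition \ref{prop connected}(i) gives, for $x$ on the axis and $r\leq1$,
\begin{equation}\label{flat}
\frac{v_k(x)}{u_k(x)},\ \Theta_k(x,r)\in[k^{-1},k]\quad\Longrightarrow\quad
|\nabla_{x'}U_k^{x,r}|\leq k^{-1}\mbox{ in }B_k.
\end{equation}

The radii defined by $\Theta(t_\theta e_4,r)=1$ are bounded below independently
of $\theta$, because $U_\theta$ is uniformly bounded. So some rescaling of
$U_k$ lies in the closure of $\cK_{\beta_k,2k}$. By Proposition
\ref{prop connected}(ii), $U_k$ is not independent of $x_4$. Its data, however,
are independent of $x_4$. Thus
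\[\Phi_k=(\partial_4u_k,-\partial_4v_k)\]
is a bounded solution of $\cL_k\Phi_k=0$. It is positive by the strong maximum
principle.

\subsection{The final blow up}
The number
\[\sup_{x\in\R^4,\,0<r\leq1}r^{-7/2}\int_{B_r(x)}|\Phi_k|^2\]
is finite and positive. Choose $(x_k,r_k)$ where at least half of it is
attained. A suitable multiple $\Psi_k$ of $\Phi_k(x_k+r_k\cdot)$ satisfies
\begin{equation}\label{norm}
\int_{B_1}|\Psi_k|^2\geq\frac12,\qquad
\int_{B_r(x)}|\Psi_k|^2\leq r^{7/2}\ \mbox{ for all }x\in\R^4,\ r\leq1/r_k.
\end{equation}
After passing to a subsequence, one of three cases occurs.

\medskip
\noindent\emph{Case 1: $r_k\geq c>0$.} By Lemma \ref{lem macro}, we can apply
Proposition \ref{prop linear} to $U_k(x_k+\cdot)$ and to $\Phi_k(x_k+\cdot)$,
normalized so that the supremum above is $1$. We obtain a nonzero solution of
$\Delta\varphi=\varphi$ in $\R^4$ whose $L^2$ norms on unit balls are bounded.
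This is impossible.

\medskip
\noindent\emph{Case 2: $r_k\to0$ and $\Theta_k(x_k,r_k)\to\infty$.} By
Propositions \ref{prop growth} and \ref{prop linear}, the $\Psi_k$ give a
nonzero harmonic function $\varphi$ in $\R^4$ with
$\int_{B_r(x)}\varphi^2\leq r^{7/2}$ for all $x$ and $r$. This contradicts the
mean value property.

\medskip
\noindent\emph{Case 3: $r_k\to0$ and $\Theta_k(x_k,r_k)\leq C$.} Put
$V_k=U_k^{x_k,r_k}$. This sequence is locally bounded. Otherwise
$\Theta_k(x_k,Rr_k)\to\infty$ along a subsequence for some $R>1$. Proposition
\ref{prop growth} would then give $M(U_k;x_k,r_k)\geq cM(U_k;x_k,Rr_k)$, and so
$\Theta_k(x_k,r_k)\to\infty$.

The data of $V_k$ tend to zero locally uniformly. Indeed, let $w$ be the limit
of $U_k(x_k+\cdot)$. If $w(0)=0$, use Lemma \ref{lem macro}(i). If $w(0)\neq0$,
then $\beta_k^{1/2}r_k^{s_k}\leq C$, so the data are $O(r_k^{2s_k})$.

The tails $T(V_k;0,1)$ are bounded. To see this, test the equations with a bump
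$\zeta\geq0$ supported in $B_{1/2}$, and note that $L_s\zeta\leq-cK$ outside
$B_1$. By Lemmas \ref{lem A} and \ref{lem B}, a subsequence of $V_k$ converges
in $C^1_{loc}$ to a nonnegative pair $V=(u,v)$ with
\begin{equation}\label{micro}
-\Delta u+uv^2=\mu_1,\qquad-\Delta v+vu^2=\mu_2.
\end{equation}
Here $\mu_1,\mu_2\geq0$ are the limits of the tails. The same lemmas show that
a subsequence of $\Psi_k$ converges locally uniformly to a solution $\Psi$ of
the system linearized at $V$. By \eqref{norm}, $\Psi\neq0$ and
$\int_{B_r(x)}|\Psi|^2\leq r^{7/2}$ for all $x$ and $r$. This contradicts Lemma
\ref{lem liouville} once we show that
\begin{equation}\label{last}
\mu=\mu_1+\mu_2=0\quad\mbox{and}\quad u+v\leq C(1+|x|)^{5/4}.
\end{equation}

Suppose that one component, say $v$, has a zero. Then $v\equiv0$ and $\mu_2=0$
by the strong maximum principle. Since $u\geq0$ and $-\Delta u=\mu_1$, we get
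that $\mu_1=0$ and $u$ is constant. So we may assume $u,v>0$.

Take any sequence $R_j\to\infty$. For fixed $j$, as $k\to\infty$,
\[R_jr_k\to0,\qquad\Theta_k(x_k,R_jr_k)\to R_jM(V;0,R_j),\qquad
T(V_k;0,R_j)\to\mu.\]
Choose $k_j\to\infty$ sufficiently fast, and apply Proposition
\ref{prop growth} at the radii $R_jr_{k_j}$. Along a subsequence we obtain
\begin{equation}\label{down}
\frac{V(R_j\,\cdot)}{M(V;0,R_j)}\to(p^+,p^-)\ \mbox{ locally uniformly},\qquad
\frac{\mu R_j^2}{M(V;0,R_j)}\to0,
\end{equation}
where $p$ is a harmonic polynomial.

We claim that $p$ is affine. If $|x_k'|/r_k\to\infty$, we choose $k_j$ so that
also $|x_{k_j}'|/(R_jr_{k_j})\to\infty$, and Proposition \ref{prop growth}
gives the claim. Otherwise we may assume that $|x_k'|/r_k$ is bounded. Let
$y_k$ be the projection of $x_k$ to the axis. Since $u,v>0$, \eqref{flat}
applies at $(y_k,r_k)$ for large $k$. So $V$ depends only on $x_4$. The same is
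then true of the harmonic function $p$, and the claim follows.

As the sequence $R_j$ was arbitrary,
\[\limsup_{R\to\infty}\frac{M(V;0,2R)}{M(V;0,R)}\leq2.\]
This gives the growth bound in \eqref{last}. The second limit in \eqref{down}
then gives $\mu=0$.

All three cases lead to a contradiction, and Theorem \ref{thm main} is proved.
\qed

\appendix
\section{Uniform estimates for the fractional Laplacian}

Expanding the integrands gives the identity
\begin{equation}\label{product}
[\eta h]^2=\langle h,\eta^2h\rangle+\frac12\iint h(x)h(y)(\eta(x)-\eta(y))^2K.
\end{equation}
For $\zeta\in C_c^\infty$, the functions $L_s\zeta$ are uniformly bounded and
converge uniformly to $-\Delta\zeta$ as $s\to1$. The following estimates are
standard; for (iii) compare \cite[Lemma 3.5]{TVZ2}. We indicate why they are
uniform in $s$. By scaling and covering they apply to any pair of concentric
balls.

\begin{lem}\label{lem A}
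Let $h$ be smooth and bounded, and put $\|h\|_*=\|h\|_{L^1(B_1)}+T(h;0,1)$. Let
$a\geq0$ and $\kappa>0$. The following hold with constants independent of
$s\in[7/8,1)$.

\noindent{\rm(i)} If $h\geq0$ and $L_sh\leq\kappa h+a$ in $B_1$, then
$\sup_{B_{1/2}}h\leq C(\kappa)(\|h\|_*+a)$.

\noindent{\rm(ii)} If $|L_sh|\leq a$ in $B_1$, then
$\|h\|_{C^{1,1/2}(B_{1/2})}\leq C(\|h\|_*+a)$.

\noindent{\rm(iii)} If $h\geq0$ and $L_sh+\kappa h\leq a$ in $B_1$, then
$\sup_{B_{1/2}}h\leq C\kappa^{-1}(\|h\|_*+a)$.
\end{lem}

\begin{proof}
The Poisson kernel of $B_r$ at the center is a fixed multiple of
\[\sin(\pi s)\,r^{2s}(|y|^2-r^2)^{-s}|y|^{-4},\qquad|y|>r,\]
and the Green function has mass at most $Cr^{2s}$; see \cite{L}. Average the
Poisson kernel against a smooth probability density in $r\in(1/2,1)$. As
$\sin(\pi s)/(1-s)$ is bounded, we obtain a smooth kernel $\pi_s$. Each of its
derivatives is bounded uniformly in $s$, and is at most $CK(y)$ for $|y|\geq2$.

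In (i), for $r\leq(1-|x|)/2$ this gives
\[h(x)\leq Cr^{-4}\|h\|_*+Cr^{2s}\Big(\kappa\sup_{B_r(x)}h+a\Big).\]
Take $r$ to be a small multiple of $1-|x|$, and absorb the supremum into
$\sup_{B_1}(1-|x|)^4h(x)$.

For (ii), subtract the Riesz potential of $\one_{B_1}L_sh$. It is bounded by
$Ca$ in $C^{1,1/2}$, since $2s-1\geq3/4$. The remainder is $s$-harmonic in
$B_1$. In $B_{1/2}$ it equals its convolution with a dilate of $\pi_s$.

For (iii), normalize $\|h\|_*+a=1$. By (i), $\tilde h=h\one_{B_{7/8}}\leq C_1$,
and $L_s\tilde h+\kappa\tilde h\leq C$ in $B_{3/4}$. Compare $\tilde h$ in
$B_{3/4}$ with $C_1\xi+C_2/\kappa$, where $\xi\geq0$ is smooth, vanishes in
$B_{1/2}$ and equals $1$ outside $B_{3/4}$.
\end{proof}

\begin{lem}\label{lem B}
Let $s_k\to1$, let $h_k$ be bounded in $L^1_{loc}$, and let
$T(h_k;0,1)\to\tau<\infty$. Assume that $h_k\geq0$ or that $\tau=0$. Then
$T(h_k;0,R)\to\tau$ for every $R>0$. If $\chi\in C_c^\infty$ equals $1$ in
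$B_{2R}$, then
\[L_{s_k}(\chi h_k)-L_{s_k}h_k=\int(1-\chi(y))h_k(y)K(\cdot-y)\,dy\to\tau
\quad\mbox{in }C^1(B_R).\]
If also $h_k\to h$ in $L^1_{loc}$, then $L_{s_k}h_k\to-\Delta h-\tau$ in
distributions.
\end{lem}

\begin{proof}
Any fixed annulus contributes $O(1-s_k)$ to these integrals. For $x\in B_R$ and
large $|y|$ we have $K(x-y)=K(y)(1+O(1/|y|))$ and
$|\nabla K(x-y)|\leq CK(y)/|y|$. This proves the first two claims. The last one
follows because $L_{s_k}(\chi h_k)\to-\Delta(\chi h)$ in distributions.
\end{proof}

\end{document}
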